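\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Local Converse Theorem]
{A Short Proof of the Local Converse Theorem for $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a generic representation of $\GL_n$ over a
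non-archimedean local field is determined by its central character and its
gamma factors twisted by $\GL_m$, $m\le[\frac n2]$. The proof consists of two
applications of the local functional equation, joined by linear algebra modulo
a power of the maximal ideal.
\end{abstract}

\maketitle

\section{Introduction}

Write $G_n$ for the group $\GL_n(F)$ over a non-archimedean local field $F$, of
any characteristic, and fix a nontrivial additive character $\psi$ of $F$.
Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS83} attach a gamma factor
$\gamma(s,\pi\times\tau,\psi)$ to irreducible generic representations $\pi$ of
$G_n$ and $\tau$ of $G_m$. The following statement, known as Jacquet's
conjecture, says how many of these factors are needed to recover $\pi$.

\begin{conj}\label{conj}
Two irreducible generic representations $\pi_1$, $\pi_2$ of $G_n$ with a common
central character are isomorphic, provided that
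\begin{equation}\label{gam}
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
\end{equation}
for every $m$ with $1\le m\le[\frac n2]$ and every irreducible generic
representation $\tau$ of $G_m$.
\end{conj}

As in \cite{ALSX16,JL18}, we write $\CH_{\le r}$ for the hypothesis that the
central characters agree and that \eqref{gam} holds for all irreducible generic
$\tau$ of $G_m$ with $1\le m\le r$.

The cases $n=2$ and $n=3$ go back to \cite{JL70} and \cite{JPSS79}. Henniart
\cite{H93} showed that $\CH_{\le n-1}$ suffices. For $n\geq3$, Chen \cite{Ch06}
and Cogdell and Piatetski-Shapiro \cite{CPS99} lowered this to $\CH_{\le n-2}$.
Nien \cite{N14} settled the analogue of the conjecture over finite fields.
Jiang, Nien and Stevens \cite{JNS15} reduced the conjecture to unitarizable
supercuspidal representations, and carried Nien's method over to those which
admit a special pair of Whittaker functions; see also \cite{ALSX16}.

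The conjecture was proved independently by Jacquet and Liu \cite{JL18} and by
Chai \cite{Cha19}. Jacquet and Liu work in the Kirillov model and argue by
induction over double cosets. Each step produces a unipotent integral, which is
removed by two further inductions using Fourier inversion. Chai starts from the
reduction to supercuspidal representations, establishes a symmetry of Howe
vectors on certain Bruhat cells, and concludes with a kernel formula for Bessel
functions. A third proof, in characteristic different from $2$, is due to Yan
and Zhang \cite{YZ23}. It uses the same reduction, a new family of zeta
integrals, and the theory of partial Bessel functions of \cite{CST17}.

The purpose of this paper is to give a simpler proof of the same result.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for every $F$ and every $n$.
\end{thm}

Beyond the basic properties of Whittaker models, we quote two results, both of
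which underlie all the proofs above: the functional equation of \cite{JPSS83},
and the completeness of Whittaker functions \cite{JS85}. All generic
representations are treated at once. We need neither Kirillov models, Bessel
functions, unitarity nor the Bruhat decomposition, and no unipotent integral
has to be evaluated or removed.

Here is the argument. Put $\ell=n-1-[\frac n2]$, and let $D=W^1-W^2$ be the
difference of the normalized Howe vectors of $\pi_1$ and $\pi_2$. We show in
turn that $D(g)=0$
\begin{enumerate}
\item[(a)] if the first column of $g$ ends with $n-1$ zeros;
\item[(b)] if the first column of $g$ ends with $\ell$ zeros;
\item[(c)] if the last row of $g$ begins with $\ell$ zeros;
\item[(d)] for all $g$.
\end{enumerate}
The functional equation leads from (a) to (b) and from (c) to (d). Statement
(a), and the passage from (b) to (c), come from the fact that a certain matrix
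attached to each point of the support of $D$ is a Hessenberg matrix modulo a
power of the maximal ideal.

Several ingredients are borrowed. The plan of applying the functional equation
twice, and the passage from (c) to (d), come from \cite{N14} and \cite{JNS15},
which are the closest earlier works. Lemma \ref{lem:fe}(2) is Chen's
\cite[Proposition 3.1]{Ch06}, and Lemma \ref{lem:fe}(1) is its mirror image; we
prove both. Howe vectors go back to Howe and to Rodier \cite{R75}, and were
developed by Baruch \cite{B95,B05}. The idea of using them in place of special
pairs is Chai's, and (a) is a mirror image of a known fact about them
\cite[Lemma 3.2]{Cha19}. Over a field, the Hessenberg condition is the one
defining the Peterson variety (see \cite{K96}), and it corresponds to the
classical restriction on the cells that can support a Bessel function. What is
new, to our knowledge, is the passage from (b) to (c), which is Proposition
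\ref{prop}(2). Together with the mirror image of Chen's result, it replaces the
symmetry $W(g^{-1})=\ol{W(g)}$ on which \cite{N14}, \cite{JNS15} and
\cite{Cha19} depend.

Section 2 collects the results that we quote. In Section 3 we deduce Theorem
\ref{main} from Proposition \ref{prop}, and in Section 4 we prove that
proposition.

\section{Whittaker functions and Rankin--Selberg integrals}

Let $\fo$ be the ring of integers of $F$, $\fp$ its maximal ideal, and $q$ the
order of $\fo/\fp$. Representations are smooth and complex. The theorem is
trivial for $n=1$, so we assume $n\ge2$.

\subsection{Whittaker functions}

We denote by $U=U_n$, $T$ and $B=TU$ the groups of upper triangular unipotent,
diagonal and upper triangular matrices in $G_n$. Put $K=\GL_n(\fo)$, so that
$G_n=UTK$. For $N\ge1$, put $K_N=I_n+M_n(\fp^N)$; this is a normal subgroup of
$K$. The standard column vectors are $e_1,\dots,e_n$, the matrix units are
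$E_{ij}$, and $\rho$ denotes right translation. Set
\[
\psi_U(u)=\psi(u_{12}+u_{23}+\dots+u_{n-1,n})\,,\qquad u\in U\,.
\]

An irreducible representation $\pi$ of $G_n$ is generic if it embeds in
$\Ind_U^{G_n}\psi_U$. The image is then unique, and is the Whittaker model
$\CW(\pi,\psi)$. By irreducibility, two generic representations are isomorphic
as soon as their Whittaker models share a nonzero function.

Let $w_n$ be the antidiagonal permutation matrix, and put
$\wt W(g)=W(w_n{}^tg^{-1})$. The involution $W\mapsto\wt W$ maps
$\CW(\pi,\psi)$ onto $\CW(\wt\pi,\ol\psi)$, where $\wt\pi$ is the contragredient
of $\pi$.

\subsection{Rankin--Selberg integrals}

Let $1\le m\le n-1$, and let $\pi$ and $\tau$ be irreducible generic
representations of $G_n$ and $G_m$. For $W\in\CW(\pi,\psi)$,
$W'\in\CW(\tau,\ol\psi)$ and $0\le j\le n-m-1$, put
\[
\Psi(s,W,W';j)=\iint
W\begin{pmatrix} g&0&0\\ x&I_j&0\\ 0&0&I_{n-m-j}\end{pmatrix}
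W'(g)\,|\det g|^{s-\frac{n-m}2}\,dx\,dg\,,
\]
where $g$ runs over $U_m\bs G_m$ and $x$ over $M_{j\times m}(F)$. The same
formula is used with $\psi$ and $\ol\psi$ interchanged. Let
$w_{n,m}=\diag(I_m,w_{n-m})$, and let $\omega_\tau$ be the central character of
$\tau$.

\begin{thm}[\cite{JPSS83}, Theorem 2.7]\label{thm:fe}
The integrals $\Psi(s,W,W';j)$ converge absolutely for $\mathrm{Re}(s)$ large,
and are rational in $q^{-s}$. The factor $\gamma(s,\pi\times\tau,\psi)$ is a
nonzero rational function of $q^{-s}$, and for $j+j'=n-m-1$ one has
\begin{equation}\label{fe}
\Psi(1-s,\rho(w_{n,m})\wt W,\wt{W'};j')
=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi)\,\Psi(s,W,W';j)\,.
\end{equation}
\end{thm}

We shall use only the extreme values $j=0$ and $j=n-m-1$. The second quoted
result is due to Jacquet and Shalika; the form below is that of
\cite[Lemma 3.1]{JNS15}.

\begin{prop}[\cite{JS85}, Section 3.2]\label{complete}
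Let $H$ be a smooth function on $G_m$, compactly supported modulo $U_m$, with
$H(ug)=\psi_{U_m}(u)H(g)$ for $u\in U_m$. Suppose that
$\int_{U_m\bs G_m}H(g)W'(g)\,dg=0$ for every irreducible generic $\tau$ and
every $W'\in\CW(\tau,\ol\psi)$. Then $H=0$.
\end{prop}

We apply it through the following standard consequence.

\begin{lem}\label{lem:van}
Let $1\le m\le n-1$, and let $D=W^1-W^2$ with $W^i\in\CW(\pi_i,\psi)$. If
$\Psi(s,D,W';0)=0$ for every irreducible generic $\tau$ of $G_m$ and every
$W'\in\CW(\tau,\ol\psi)$, then $D(I_n)=0$. The same is true with $\psi$ and
$\ol\psi$ interchanged.
\end{lem}

\begin{proof}
Put $H(g)=D(\diag(g,I_{n-m}))$, and choose $N$ so that $D$ is right
$K_N$-invariant. Let $t=\diag(t_1,\dots,t_m)$, $t_{m+1}=1$ and
$k\in\GL_m(\fo)$. Invariance under the conjugates of $I_n+aE_{i,i+1}$ by $K$
gives
\[
H(tk)=\psi(at_i/t_{i+1})H(tk)\,,\qquad a\in\fp^N\,,\ 1\le i\le m\,.
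\]
So the $|t_i|$ are bounded above when $H(tk)\neq0$. Hence the part of the
support of $H$ where $|\det g|=q^{-\nu}$ is compact modulo $U_m$, and is empty
for $\nu\ll0$. Thus $\Psi(s,D,W';0)$ is a Laurent series in $q^{-s}$, whose
constant term is the integral of $HW'$ over $|\det g|=1$. By Proposition
\ref{complete}, $H$ vanishes on $|\det g|=1$. In particular $D(I_n)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $\pi_1$ and $\pi_2$ are irreducible generic representations of $G_n$
with a common central character $\omega$. Let $\CD$ be the space of differences
$W^1-W^2$ with $W^i\in\CW(\pi_i,\psi)$. It is stable under right translation.
Each $D\in\CD$ satisfies $D(ug)=\psi_U(u)D(g)$, so its set of zeros is stable
under left multiplication by $U$.

The first lemma contains everything that we use about gamma factors.

\begin{lem}\label{lem:fe}
Let $0\le m\le n-1$, assume $\CH_{\le m}$, and let $D\in\CD$.
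\begin{enumerate}
\item Let $c$ be a nonzero column vector. If $D(h)=0$ whenever $hc=e_1$, then
$D(g)=0$ whenever $gc=e_{m+1}$.
\item Let $v$ be a nonzero row vector. If $D(h)=0$ whenever the last row of $h$
is $v$, then $D(g)=0$ whenever the $(n-m)$-th row of $g$ is $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m=0$ there is nothing to prove, so let $m\ge1$. The equation \eqref{fe} is
linear in $W$, and has the same constant for $\pi_1$ and $\pi_2$. It therefore
holds for all elements of $\CD$. Note also that the integral with index $n-m-1$
evaluates its first function only at matrices $p$ with last row
$(0,\dots,0,1)$.

(1) Suppose that $gc=e_{m+1}$, and put $D_1=\rho(g)D$. Then $D_1(h)=0$ whenever
$he_{m+1}=e_1$. For $p$ as above we have ${}^tp^{-1}e_n=e_n$, and so
\[
w_n\,{}^tp^{-1}\,w_{n,m}\,e_{m+1}=w_n\,{}^tp^{-1}e_n=e_1\,.
\]
Hence $(\rho(w_{n,m})\wt{D_1})(p)=D_1(w_n{}^tp^{-1}w_{n,m})=0$. Thus the left
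side of \eqref{fe} vanishes for $W=D_1$ and $j'=n-m-1$. As the gamma factor is
nonzero, $\Psi(s,D_1,W';0)=0$ for all $\tau$ and $W'$. Lemma \ref{lem:van} gives
$D(g)=D_1(I_n)=0$.

(2) Suppose that the $(n-m)$-th row of $g$ is $v$. Write $g=\sigma h$, where
\[
\sigma=w_nw_{n,m}=\begin{pmatrix}0&I_{n-m}\\ w_m&0\end{pmatrix}\,.
\]
The last row of $h$ is then $v$. So $D_2=\rho(h)D$ vanishes at every $p$ as
above, and the right side of \eqref{fe} vanishes for $W=D_2$ and $j=n-m-1$.
Therefore $\Psi(1-s,\rho(w_{n,m})\wt{D_2},\wt{W'};0)=0$ for all $\tau$ and $W'$.
Here $\wt{W'}$ runs through the $\psi$-Whittaker functions of all irreducible
generic representations of $G_m$. Lemma \ref{lem:van}, for $\ol\psi$, gives
\[
D(g)=D_2(\sigma)=(\rho(w_{n,m})\wt{D_2})(I_n)=0\,.\qedhere
\]
\end{proof}

\begin{defn}
For $0\le\ell\le n-1$, let $X_\ell$ be the set of $g\in G_n$ such that the last
$\ell$ entries of the first column are zero. Let $Y_\ell$ be the set of
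$g\in G_n$ such that the first $\ell$ entries of the last row are zero.
\end{defn}

Both sets are stable under left multiplication by $B$.

\begin{lem}\label{lem:spread}
Let $0\le\ell\le n-1$ and $D\in\CD$.
\begin{enumerate}
\item Assume $\CH_{\le n-1-\ell}$. If $D$ vanishes on $X_{n-1}$, then it
vanishes on $X_\ell$.
\item Assume $\CH_{\le\ell}$. If $D$ vanishes on $Y_\ell$, then $D=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g\in X_\ell$. The last nonzero entry $a$ of its first column lies in
row $m+1$, for some $m\le n-1-\ell$. Choose $u\in U$ with $uge_1=ae_{m+1}$, and
put $c=a^{-1}e_1$. Every $h$ with $hc=e_1$ belongs to $X_{n-1}$. So Lemma
\ref{lem:fe}(1) gives $D(ug)=0$, whence $D(g)=0$.

(2) Let $g\in G_n$ have rows $g_1,\dots,g_n$. The span of
$g_{n-\ell},\dots,g_n$ has dimension $\ell+1$, so it contains a nonzero vector
$v$ whose first $\ell$ entries are zero. After scaling,
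\[
v=g_{n-m}+\sum_{i>n-m}a_ig_i\,,\qquad\text{with } 0\le m\le\ell\,.
\]
Thus $v$ is the $(n-m)$-th row of $ug$ for some $u\in U$. Every $h$ with last
row $v$ belongs to $Y_\ell$. So Lemma \ref{lem:fe}(2) gives $D(ug)=0$, whence
$D(g)=0$.
\end{proof}

The next proposition connects the two halves of Lemma \ref{lem:spread}. It makes
no assumption on gamma factors.

\begin{prop}\label{prop}
There are nonzero functions $W^i\in\CW(\pi_i,\psi)$, $i=1,2$, whose difference
$D=W^1-W^2$ has the following properties.
\begin{enumerate}
\item $D$ vanishes on $X_{n-1}$.
\item For each $\ell$ with $0\le\ell\le n-1$, if $D$ vanishes on $X_\ell$, then
it vanishes on $Y_\ell$.
\end{enumerate}
\end{prop}

We postpone its proof to Section 4, and first deduce the theorem.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Assume $\CH_{\le r}$ with $r=[\frac n2]$, and put $\ell=n-1-r$. Then
$0\le\ell\le r$. Take $D=W^1-W^2$ as in Proposition \ref{prop}, so that $D$
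vanishes on $X_{n-1}$. By Lemma \ref{lem:spread}(1) it vanishes on $X_\ell$, and
by Proposition \ref{prop}(2) it vanishes on $Y_\ell$. By Lemma
\ref{lem:spread}(2) it is zero. Hence $W^1=W^2$ is a nonzero function in both
Whittaker models, and $\pi_1\cong\pi_2$. \qed

\section{Proof of Proposition \ref{prop}}

We construct the functions $W^i$, find a condition on the support of their
difference, and read off the two assertions from it.

\medskip
\noindent\textbf{First step: Howe vectors.}
Choose $V^i\in\CW(\pi_i,\psi)$ with $V^i(I_n)=1$. Take $N\geq1$ so large that
both $V^i$ are right $K_N$-invariant and $\psi$ is trivial on $\fp^{2N}$. There
is then a $\beta\in F$ with $|\beta|\ge1$ such that $\fp^{2N}$ is the largest
fractional ideal on which $a\mapsto\psi(\beta a)$ is trivial. In particular, for
$y\in F$,
\begin{equation}\label{dual}
\psi(\beta ay)=1\ \text{ for all } a\in\fp^N
\quad\Longleftrightarrow\quad y\in\fp^N\,.
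\end{equation}
Put
\[
d=\diag(\beta^{n-1},\dots,\beta,1)\,,\qquad
f=E_{21}+E_{32}+\dots+E_{n,n-1}\,.
\]
The matrix $f$ acts on columns by $fe_i=e_{i+1}$ for $i<n$, and on rows by
$(v_1,\dots,v_n)f=(v_2,\dots,v_n,0)$. The formula
\[
\chi(I_n+x)=\psi(\beta\,\tr(fx))
=\psi\bigl(\beta(x_{12}+\dots+x_{n-1,n})\bigr)\,,\qquad x\in M_n(\fp^N)\,,
\]
defines a character of $K_N$, because the product of two such $x$ lies in
$M_n(\fp^{2N})$. Give $K_N$ volume $1$, and set
\[
W^i(g)=\int_{K_N}V^i(gkd^{-1})\,\chi(k)^{-1}\,dk\,.
\]
This is a finite linear combination of right translates of $V^i$, so it lies in
$\CW(\pi_i,\psi)$. It satisfies $W^i(gk)=\chi(k)W^i(g)$ for $k\in K_N$.

We claim that $W^i(d)=1$. Every $k\in K_N$ factors as $k=u\ol b$, with
$u\in U\cap K_N$ and $\ol b\in K_N$ lower triangular. Then $\chi(k)=\chi(u)$.
The map $x\mapsto dxd^{-1}$ multiplies the $(i,j)$ entry by $\beta^{j-i}$. Hence
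$\psi_U(dud^{-1})=\chi(u)$ and, as $|\beta|\geq1$, $d\ol bd^{-1}\in K_N$. It
follows that $V^i(dkd^{-1})=\chi(k)$, which proves the claim.

So the $W^i$ are nonzero, and $D=W^1-W^2$ satisfies
\begin{equation}\label{equiv}
D(d)=0\,,\qquad D(zugk)=\omega(z)\psi_U(u)\chi(k)D(g)\,,
\end{equation}
for $z\in F^\times$, $u\in U$, $g\in G_n$ and $k\in K_N$. The rest of the proof
uses nothing else about $D$.

\medskip
\noindent\textbf{Second step: the support of $D$.}

\begin{lem}\label{lem:hess}
Let $t=\diag(t_1,\dots,t_n)\in T$ and $k\in K$ be such that $D(tk)\ne0$, and put
$A=kfk^{-1}\in M_n(\fo)$. Then, modulo $\fp^N$,
\[
A_{ji}\equiv0\quad(j\ge i+2)\,,\qquad
A_{i+1,i}\equiv\beta^{-1}t_i/t_{i+1}\quad(1\le i\le n-1)\,.
\]
\end{lem}

\begin{proof}
Let $i<j$, $a\in\fp^N$ and $u=I_n+aE_{ij}$. Then $k^{-1}uk\in K_N$, and
\[
(tut^{-1})\,tk=tk\,(k^{-1}uk)\,.
\]
Applying $D$ and using \eqref{equiv}, we get
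\[
\psi_U(tut^{-1})=\chi(k^{-1}uk)
=\psi\bigl(\beta a\,\tr(fk^{-1}E_{ij}k)\bigr)=\psi(\beta aA_{ji})\,.
\]
The left side is $1$ if $j\ge i+2$, and is $\psi(at_i/t_{i+1})$ if $j=i+1$. Now
apply \eqref{dual}.
\end{proof}

Let $R=\fo/\fp^N$. The first congruence says that $A$ is a Hessenberg matrix
over $R$: it is zero below the subdiagonal. We shall combine this with the
identity $kf=Ak$, first by columns and then by rows. We shall also use that a
matrix $k'\in M_n(\fo)$ congruent to $k$ modulo $\fp^N$ lies in $kK_N$. By
\eqref{equiv}, therefore,
\begin{equation}\label{perturb}
D(tk)\neq0\ \text{ and }\ k'\equiv k \bmod \fp^N
\quad\Longrightarrow\quad D(tk')\neq0\,.
\end{equation}

\medskip
\noindent\textbf{Third step: assertion (1).}
Suppose that $D(g)\ne0$ for some $g\in X_{n-1}$, and write $g=utk$ according to
$G_n=UTK$. Then $D(tk)\neq0$ and $k\in X_{n-1}$, that is, $ke_1$ is a multiple
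of $e_1$. Over $R$, the matrix $A$ maps the span of $e_1,\dots,e_j$ into the
span of $e_1,\dots,e_{j+1}$. Hence the $j$-th column of $k$,
\[
ke_j=kf^{j-1}e_1=A^{j-1}ke_1\,,
\]
lies over $R$ in the span of $e_1,\dots,e_j$. So $k$ is upper triangular modulo
$\fp^N$. By \eqref{perturb}, $D$ is nonzero at some point of $B$, and hence at
some $t'\in T$.

Apply Lemma \ref{lem:hess} to $t'$ and $k=I_n$, for which $A=f$. It gives
$t'_i/t'_{i+1}\in\beta(1+\fp^N)$ for all $i$, and so $t'\in t'_n\,d\,K_N$. But
then $D(t')=0$ by \eqref{equiv}, a contradiction.

\medskip
\noindent\textbf{Fourth step: assertion (2).}
Since $X_0=Y_0=G_n$, we may assume $\ell\ge1$. Suppose that $D(g)\ne0$ for some
$g\in Y_\ell$; we shall find a point of $X_\ell$ where $D$ is nonzero. Write
$g=utk$ as before, so that $D(tk)\ne0$ and $k\in Y_\ell$.

Let $\kappa_1,\dots,\kappa_n\in R^n$ be the rows of $k$ modulo $\fp^N$. Since
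$kf=Ak$ and $A$ is Hessenberg over $R$, the row $\kappa_if$ lies in the span of
$\kappa_{i-1},\dots,\kappa_n$ for $2\le i\le n$. Hence $\kappa_nf^j$ lies in the
span of $\kappa_{n-j},\dots,\kappa_n$ for $0\le j\le n-1$. So there is a matrix
$C\in M_\ell(R)$ with
\begin{equation}\label{rows}
\begin{pmatrix}\kappa_nf^{\ell-1}\\ \vdots\\ \kappa_nf\\ \kappa_n\end{pmatrix}
=C\begin{pmatrix}\kappa_{n-\ell+1}\\ \vdots\\ \kappa_{n-1}\\ \kappa_n\end{pmatrix}\,.
\end{equation}

Modulo $\fp$ the row $\kappa_n$ is nonzero, and its first nonzero entry is in a
position $i_0>\ell$, because $k\in Y_\ell$. For $0\le j\le\ell-1$, the first
nonzero entry of $\kappa_nf^j$ modulo $\fp$ is then in position $i_0-j$. These
positions are distinct, so the left side of \eqref{rows} has rank $\ell$ modulo
$\fp$. Thus $C$ is invertible modulo $\fp$, and hence over $R$.

The first column of the left side of \eqref{rows} consists of
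$k_{n\ell},\dots,k_{n2},k_{n1}$, which are all zero. Since $C$ is invertible,
the entries $k_{n-\ell+1,1},\dots,k_{n1}$ lie in $\fp^N$. Let $k'$ be obtained
from $k$ by replacing these entries by $0$. Then $tk'\in X_\ell$, and
$D(tk')\ne0$ by \eqref{perturb}. This proves (2), and with it Proposition
\ref{prop}. \qed

\end{document}
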